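\documentclass[runningheads,a4paper]{llncs}
\usepackage{mathtools,amssymb}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Randomization Beats the Deterministic $k$--Server Ratio on Every Finite Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Randomization Beats the Deterministic $k$--Server Ratio}
\institute{}
\maketitle

\begin{abstract}
This paper shows that randomization strictly improves the competitive ratio of the $k$--server problem for every $k\geq 2$ and on every finite metric space with more than $k$ points. More generally, for all $k\geq2$ and $\Delta\geq1$ there is an $\varepsilon>0$ such that every metric space of aspect ratio at most $\Delta$, finite or not, admits a $(k-\varepsilon)$--competitive randomized algorithm. Ratios below $k$ were known for large $k$ and for special metrics. Our algorithm is a variant of the work function algorithm that inserts virtual requests with tiny penalties and decides in hindsight whether to keep them.
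\end{abstract}

\section{Introduction}

Randomization is one of the few means by which an online algorithm can protect itself against an unknown future. The $k$--server problem is the standard setting in which to measure its worth. An algorithm controls $k$ servers in a metric space. Requests arrive one by one, and each must be served at once by moving a server onto it. The distance travelled is compared with the cost $\OPT$ of the best offline solution. For deterministic algorithms the optimal competitive ratio is exactly $k$ on every space with more than $k$ points~\cite{MMS,CKZ}.

On some spaces it is easy to see why coins help. Take two servers on a triangle with unit sides. An adversary that always requests the uncovered corner makes a deterministic algorithm pay for every request, while an offline solution pays for at most every second one. Breaking ties at random hides the uncovered corner and reduces the ratio to $3/2$.

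On an arbitrary space the matter is more delicate. There need not be any ties, so a random deviation from the deterministic rule has a price. Whether the deviation was useful depends on what the offline solution did at that moment, and this may stay undetermined for arbitrarily long. Asymptotic bounds do not help for a fixed small $k$, since a constant factor lost in the analysis can consume the whole advantage. Achieving a ratio strictly below $k$ on arbitrary metric spaces is a long--standing problem; see e.g.~\cite{BCL,BM}.

This paper solves the problem for all finite metric spaces and all $k\geq2$. The \emph{aspect ratio} of a space is the supremum of its distances divided by the infimum of its non--zero distances. On every space of aspect ratio at most $\Delta$ we obtain a randomized algorithm with
\[
\E[\cost]~\leq~(k-\varepsilon)\cdot\OPT+O(1)~,
\]
where $\varepsilon>0$ depends only on $k$ and $\Delta$. To the best of our knowledge, it was open even for $k=3$ whether every finite space admits a ratio below $k$. Our $\varepsilon$ is extremely small, and we do not obtain a gap that is uniform in $\Delta$.

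The algorithm occasionally \emph{probes} a point $x$ that it is about to vacate: it pretends that $x$ has been requested, with a tiny penalty $\delta$ for ignoring the request. If the offline solution occupies $x$, the probe improves the amortized bound by $\delta$. Otherwise the algorithm later erases the probe from its memory. Two facts make this profitable. For a suitably random $\delta$, erasing costs far less than $\delta$ on average. Moreover, there is a nearly optimal offline solution whose positions can often be identified after a bounded delay.

\paragraph{Related work.}
Manasse, McGeoch and Sleator~\cite{MMS} introduced the problem and proved the deterministic lower bound $k$. Koutsoupias and Papadimitriou~\cite{KP} showed that the work function algorithm is $(2k-1)$--competitive. Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ} recently proved that it is $k$--competitive. Their work is the closest to ours in technique. We use their determinant representation and their potential, and extend the analysis to requests with penalties; a different extension appears in~\cite{LA}. We also use the extended--cost accounting of Chrobak and Larmore~\cite{CL}, a version of Koutsoupias' comparison with fewer servers~\cite{Kou}, and the discounted distances of the generalized work function algorithm~\cite{Bur}.

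Randomized ratios below $k$ are known for uniform metrics~\cite{FKL,MS}. For two servers they are known on three points~\cite{KMMO,LR}, the line~\cite{BCL,BBL}, cross polytope spaces~\cite{BIK} and trees~\cite{BL}. On general metrics, Bansal \emph{et al.}~\cite{BBMN} and Bubeck \emph{et al.}~\cite{BCLLM} give ratios that are polylogarithmic in $k$ and in the size or the aspect ratio of the space. A recent preprint~\cite{OAI} gives $O(\log^2k)$ on every space, matching the lower bound of Bubeck, Coester and Rabani~\cite{BCR}. For large $k$ this is much stronger than our bound. Our contribution is to cover every $k\geq2$.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:soft} introduces soft requests and the accounting of costs. Section~\ref{sec:tree} constructs the offline solution against which we compare. Section~\ref{sec:alg} presents the algorithm, Section~\ref{sec:cost} bounds its expected cost, and Section~\ref{sec:concl} concludes. The construction of the potential and two counting estimates are given in the appendix.

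\section{The $k$--Server Model}\label{sec:model}

Throughout, $k\geq2$ and $\Delta\geq 1$ are integers, and $(M,d)$ is a metric space with more than $k$ points in which $1\leq d(x,y)\leq\Delta$ for $x\neq y$. Every space of bounded aspect ratio satisfies such bounds after scaling.

A \emph{configuration} is a $k$--element subset of $M$. We write $X-x+r$ for $(X\setminus\{x\})\cup\{r\}$ and $d(X,Y)\leq k\Delta$ for the cost of a cheapest matching between $X$ and $Y$. The servers start in a configuration $X_0$; assuming distinct initial positions affects only additive constants.

A \emph{solution} is a sequence of configurations that covers the requests in order. It is \emph{lazy} if it moves only when a request is uncovered, and then moves a single server onto it. By postponing moves, any solution can be made lazy at no extra cost, apart from one final relocation to its last configuration. We write $\OPT$ for the least cost of serving the input from $X_0$. A randomized online algorithm is \emph{$c$--competitive} if its expected cost is at most $c\cdot\OPT+O(1)$ on every input that is fixed independently of its coins.

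For a request sequence $\tau$, let $\opt(\tau)$ be the least cost of serving $\tau$ from a freely chosen configuration. Between any two prescribed configurations, $\tau$ can be served at cost at most $\opt(\tau)+2k\Delta$. Consequently, on every contiguous part $\tau$ of its requests, a cheapest solution (with or without a prescribed end) pays at most
\begin{equation}\label{eq:local}
\opt(\tau)+2k\Delta~.
\end{equation}
Our algorithms only inspect distances between initial and requested points. When analyzing a fixed input we therefore assume that $M$ is finite.

\section{A Calculus of Soft Requests}\label{sec:soft}

\subsection{Work Functions}

\begin{definition}[Soft requests]
A \emph{work function} is a real function $w$ on configurations with $|w(X)-w(Y)|\leq d(X,Y)$. For $r\in M$ let
\[
w[r](X)~=~\begin{cases}w(X)&\text{if } r\in X,\\ \min_{x\in X}\,\{w(X-x+r)+d(x,r)\}&\text{otherwise.}\end{cases}
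\]
A \emph{soft request} is a pair $(r,e)$ with $e\in[0,\infty]$. It turns $w$ into
\[
w[r,e]~=~\min\{w+e,\;w[r]\}~.
\]
\end{definition}
Intuitively, a soft request may be ignored at the price $e$. An ordinary request $r$ is the soft request $(r,\infty)$. The following facts hold for any number of servers.

\begin{lemma}[Basic properties]\label{lem:basic}
\begin{enumerate}
\item[(a)] $w[r,e]$ is a work function with $w\leq w[r,e]\leq w+e$. It agrees with $w$ on configurations containing $r$, and $w[r]$ depends only on these values.
\item[(b)] If $w\leq\tilde w\leq w+\delta$, then $w[r,e]\leq\tilde w[r,e]\leq w[r,e]+\delta$.
\item[(c)] Let $w'$ arise from $w$ by a sequence of soft requests. If a solution from $Y$ to $Y'$ of cost $c$ covers all of them, then $w'(Y')\leq w(Y)+c$.
\item[(d)] If that sequence has a subsequence $\tau$ of ordinary requests, then $w'(Y')\geq w(Y)+\opt(\tau)-k\Delta$ for all $Y,Y'$.
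\end{enumerate}
\end{lemma}
\begin{proof}
The Lipschitz condition yields $w[r](X)=\min_{Y\ni r}\{w(Y)+d(Y,X)\}$, from which (a) and (b) follow. For (c), a covered request leaves the value of the current configuration unchanged, and a move raises it by at most the distance travelled. For (d), deleting the requests outside $\tau$ can only lower $w'$. Iterating the formula for $w[r]$ then gives $w'(Y')\geq\min w+\opt(\tau)$. \qed
\end{proof}

From now on let $C=3k^2\Delta$.

\begin{theorem}[Potential for soft requests]\label{thm:pot}
Let $w_0=d(X_0,\cdot)$ and $w_j=w_{j-1}[r_j,e_j]$ for $j=1,\ldots,n$. Put $g_j=\max_Y\,(w_j(Y)-w_{j-1}(Y))$. There are reals $\Phi_0,\ldots,\Phi_n$ such that
\begin{enumerate}
\item[(a)] $\Phi_j-\Phi_{j-1}\geq g_j$, and
\item[(b)] $(k+1)\,w_j(Y)-C\leq\Phi_j\leq(k+1)\,w_j(Y)$ for every configuration $Y$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] if $k-1$ servers can cover $r_{a+1},\ldots,r_b$ at cost $c$, then $\sum_{a<j\leq b}g_j\leq kc+C$.
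\end{enumerate}
\end{theorem}
\begin{proof}
By an extension of the argument in~\cite{CKZ}; see Appendix~\ref{app:pot}. \qed
\end{proof}

\subsection{Runs and Their Cost}

\begin{definition}[Runs, margins and slack]
A \emph{run} consists of soft requests as in Theorem~\ref{thm:pot}, each marked \emph{real} or \emph{virtual}, and of configurations $X_0,\ldots,X_n$. Real requests have $e_j=\infty$. At a real request $r_j\notin X_{j-1}$ the run makes a \emph{move} $X_j=X_{j-1}-x+r_j$, whose \emph{margin} is
\[
\mu_j~=~w_{j-1}(X_j)+d(x,r_j)-w_{j-1}[r_j](X_{j-1})~\geq~0~.
\]
At all other requests $X_j=X_{j-1}$ and $\mu_j=0$. We put $h_j=w_j(X_{j-1})-w_{j-1}(X_{j-1})$ and call $s_j=\Phi_j-\Phi_{j-1}-h_j$ the \emph{slack} of step $j$.
\end{definition}
The margin measures how far a move is from the choice of the work function algorithm. By Theorem~\ref{thm:pot}(a) we have $s_j\geq g_j-h_j\geq0$. The definitions also give
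\begin{equation}\label{eq:step}
d(X_{j-1},X_j)+w_j(X_j)-w_{j-1}(X_{j-1})~=~h_j+\mu_j~.
\end{equation}

\begin{lemma}[Cost of a run]\label{lem:run}
The cost of a run is at most
\[
k\cdot w_n(X_n)+C-\sum\nolimits_j s_j+\sum\nolimits_j\mu_j~.
\]
\end{lemma}
\begin{proof}
Sum \eqref{eq:step} and substitute $h_j=\Phi_j-\Phi_{j-1}-s_j$. Then use $w_0(X_0)=0$, $\Phi_0\geq-C$ and $\Phi_n\leq(k+1)w_n(X_n)$. \qed
\end{proof}
We thus aim for a run whose slack exceeds its margins and whose virtual requests hardly increase $w_n$.

\subsection{Two Sources of Slack}

A stretch of a run has much slack if one server is superfluous, or if the run is already nearly optimal.

\begin{lemma}[Large slack]\label{lem:large}
Consider consecutive steps of a run whose real requests form the sequence $\tau$. Their total slack is at least $\opt(\tau)-12k^2\Delta$ in each of the following cases:
\begin{enumerate}
\item[(a)] At most two of the steps are virtual, and $k-1$ servers can serve $\tau$ at cost at most $\opt(\tau)+2k\Delta$.
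\item[(b)] None of the steps is virtual, and the run pays at most $\opt(\tau)+2k\Delta$ on them.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(d) and Theorem~\ref{thm:pot}(b), $\Phi$ grows by at least $(k+1)(\opt(\tau)-k\Delta)-C$ over these steps. In case (a), each virtual request can be covered by a round trip, so Theorem~\ref{thm:pot}(c) gives $\sum h_j\leq k(\opt(\tau)+2k\Delta+4\Delta)+C$. In case (b), \eqref{eq:step} and Lemma~\ref{lem:basic}(c) give $\sum h_j\leq2(\opt(\tau)+2k\Delta)$. Subtract and use $k\geq2$. \qed
\end{proof}

The second source yields little slack, but the algorithm can create it deliberately.

\begin{definition}[Choices and probes]
Let $w$ and $X$ be the current work function and configuration of a run, let $r\notin X$, and let $0\leq\delta\leq1/2$. A \emph{$\delta$--choice} for $r$ is a point $x\in X$ that minimizes
\[
w(X-x+r)+(1-\delta)\,d(x,r)~.
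\]
The corresponding \emph{probe} consists of the virtual requests $(r,\infty)$ and $(x,\delta)$, in this order.
\end{definition}

\begin{lemma}[Effect of a probe]\label{lem:probe}
Let $x$ be a $\delta$--choice for $r$.
\begin{enumerate}
\item[(a)] Serving $r$ from $x$ has margin at most $\delta\, d(x,r)$.
\item[(b)] If the probe is inserted into the run, its second step has slack at least $\delta$.
\item[(c)] The resulting function $\tilde w=w[r][x,\delta]$ satisfies $w\leq\tilde w\leq w+\delta$ on configurations containing $r$. Hence $w[r]\leq\tilde w[r]\leq w[r]+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X'=X-x+r$ and $\hat w=w[r]$. For every $y\in X$ we have
\begin{equation}\label{eq:choice}
w(X')+(1-\delta)\,d(x,r)~\leq~w(X-y+r)+(1-\delta)\,d(y,r)~.
\end{equation}
So the left side is at most $\hat w(X)$, which is (a). Part (c) follows from Lemma~\ref{lem:basic}(a).

For (b), note that the second step has $h_j=0$ because $x\in X$. It therefore suffices to show that this step raises the value of $X'$ by $\delta$, i.e.\ that
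\[
\hat w(X'-y+x)+d(x,y)~\geq~w(X')+\delta\qquad\text{for all }y\in X'~.
\]
For $y=r$ the left side is $\hat w(X)+d(x,r)\geq w(X')+(2-\delta)d(x,r)$. For $y\neq r$ it is $w(X-y+r)+d(x,y)$. By \eqref{eq:choice} and the triangle inequality, this is at least $w(X')+\delta\,d(x,y)$. Since non--zero distances are at least $1$, the claim follows. \qed
\end{proof}

\begin{example}[A probe on the triangle]
Let $a,b,c$ have mutual distance $1$, let $X=\{a,b\}$, and let $w=d(X,\cdot)$. Both servers are $\delta$--choices for a request at $c$; take $x=a$. After the probe, the configurations $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$ have values $2$, $1$ and $1+\delta$. The work function algorithm now serves $c$ from $b$. An offline solution that also keeps a server at $a$ pays nothing for the probe. \hfill$\triangle$
\end{example}

\section{A Tree of Offline Solutions}\label{sec:tree}

A probe is free for an offline solution that occupies both $r$ and $x$. In this section we construct a nearly optimal solution for which an online algorithm can often check this after a bounded delay. Everything in this section depends on the input only.

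\subsection{Blocks and Schedules}

Let $H=20k^2\Delta$. Cut the input greedily into \emph{segments}, ending each segment $\tau$ as soon as $\opt(\tau)\geq H$. Then $H\leq\opt(\tau)<H+\Delta$. Pair up consecutive segments into \emph{blocks}, and let $m$ be the number of complete blocks. Serving the segments separately shows that
\begin{equation}\label{eq:m}
\OPT~\leq~4H(m+1)~.
\end{equation}
Let $S_b$ be the set of points requested in block $b$. In a segment, every distinct point beyond the first $k$ costs at least $1$, so $k<|S_b|\leq4H$.

We build a layered graph. Level $0$ consists of $X_0$, and level $b\geq1$ consists of the configurations contained in $S_b$. Each level has at most $N=(4H)^k$ nodes, and we fix their order when the level is created. The edge from $Y$ on level $b-1$ to $Y'$ on level $b$ has as its length the least cost of serving block $b$ from $Y$ and ending in $Y'$.

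Let $\ell(Y)$ be the length of a shortest path from level $0$ to the node $Y$, and let $\ell_b$ be the minimum of $\ell$ on level $b$. A final relocation shows that $\ell(Y)\leq\ell_b+k\Delta$ on level $b$. The \emph{parent} of a node is its first predecessor that lies on a shortest path to it. This defines a tree that can be built online. For each node other than the root we fix a \emph{schedule}: a cheapest solution that leads from its parent through the block to the node and is lazy apart from the final relocation.

For the analysis, fix an optimal lazy solution of the whole input. Call block $b$ \emph{thin} if the configuration of this solution after the block is not contained in $S_b$. One of its servers then rests on an unrequested point throughout the block. By \eqref{eq:local}, a thin block $\tau$ can therefore be served by $k-1$ servers at cost at most $\opt(\tau)+2k\Delta$. A detour through an arbitrary node after each thin block turns the optimal solution into a path of the layered graph. Hence
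\begin{equation}\label{eq:thin}
\ell_b~\leq~\OPT+2k\Delta\cdot\#\{\text{thin blocks among the first }b\}~.
\end{equation}

\subsection{Clean Cycles}

Let $T$ be an even number and let $U$ be a multiple of $T$. A \emph{cycle} consists of the blocks $b-T+1,\ldots,b$, where $b\leq m$ is a positive multiple of $T$. Let $\theta$ be the number of thin blocks that belong to cycles.

\begin{definition}[Clean cycles and witnesses]
Consider the cycle ending with block $b$, and let $b_0$ be the largest multiple of $U$ with $b_0<b$. The \emph{anchor} of the cycle is the first node on level $b_0$ that has a descendant on level $b$. The cycle is \emph{clean} if all descendants of the anchor on level $b$ have the same ancestor on level $b-T+1$. The schedule of this ancestor is the \emph{witness} of the cycle.
\end{definition}
The witness is a solution for the first block of the cycle. It is known when the cycle ends.

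\begin{lemma}[One solution follows all witnesses]\label{lem:witness}
There is a solution from $X_0$ that serves all cycles, follows the witness of every clean cycle, and costs at most
\[
\OPT+2k\Delta\,\theta+2k\Delta N\,(m/U+1)~.
\]
\end{lemma}
\begin{proof}
Group consecutive cycles that have the same anchor. For fixed $b_0$ the anchor can only advance in the order of its level. So there are at most $N(m/U+1)$ groups.

For a group consisting of the blocks $a+1,\ldots,b$, choose a descendant of its anchor on level $b$. Follow the schedules along the tree path to this node, starting on level $a$. At the end of each cycle of the group, this path is at a descendant of the anchor. It therefore follows the witness if the cycle is clean. The path costs at most $\ell_b+k\Delta-\ell_a$, and moving to its start costs at most $k\Delta$. Sum over the groups and apply \eqref{eq:thin}. \qed
\end{proof}

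For a given pair $(T,U)$ there may be no clean cycle. But this cannot happen on many widely separated time scales at once.

\begin{lemma}[Some scale has many clean cycles]\label{lem:scale}
Let $(T_q,U_q)$, $q=1,\ldots,4N$, be pairs as above with $T_{q+1}=2U_q$. For every input there is a $q$ for which at least $m/(2T_q)-1$ cycles are clean.
\end{lemma}
\begin{proof}
Call $(b,a)$ a \emph{split} if two distinct nodes on level $b$ have their last common ancestor on level $b-a$. The paths from the root to level $b$ branch at fewer than $N$ nodes, so there are at most $Nm$ splits.

Suppose that the cycle ending with block $b$ is not clean for $(T,U)$. Then two nodes on level $b$ have different ancestors on level $b-T+1$ and the same ancestor on level $b_0\geq b-U$. So $(b,a)$ is a split for some $a\in[T,U]$. The ancestors of these two nodes give the splits $(b-j,a-j)$ for $0\leq j<T/2$. Their levels lie in this cycle, and their second components lie in $(T/2,U]$.

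The intervals $(T_q/2,U_q]$ are pairwise disjoint. If $u_q$ cycles are not clean for the $q$--th pair, it follows that $\sum_q u_qT_q/2\leq Nm$. Hence $u_q\leq m/(2T_q)$ for some $q$, and there are $\lfloor m/T_q\rfloor$ cycles in total. \qed
\end{proof}

\section{The Algorithm}\label{sec:alg}

For each even $T$ we define an algorithm $\A_T$ with the integer parameters
\[
B=9kH~,\qquad Q=(5TH)^{18TH}~,\qquad J=4(B+1)(2\Delta BTQ+2)~,
\]
and with
\[
\kappa=\frac{1}{2^{J+1}-2}~,\qquad U=U(T)=\frac{2k^2\Delta N}{\kappa}\cdot T~.
\]
The algorithm maintains its configuration and a work function $w$, initially $d(X_0,\cdot)$. It applies every real or virtual request to $w$ and breaks ties by a fixed rule. Each cycle is processed as follows.
\begin{enumerate}
\item Draw $\delta\in\{2^{-1},\ldots,2^{-J}\}$, choosing each value $\delta$ with probability $\kappa/\delta$. Independently draw $i$ uniformly from $\{0,\ldots,B\}$.
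\item Serve each uncovered request by a $\delta$--choice, until Step~3 applies.
\item When the $i$--th uncovered request $r$ of the first block arrives, compute its $\delta$--choice $x$ and apply the probe to $w$ before moving. Serve $r$ and all later uncovered requests of the cycle by $0$--choices. For $i=0$ there is no probe.
\item At the end of the cycle, \emph{keep} the probe if the cycle is clean and its witness occupies $x$ right after serving this request $r$. Otherwise \emph{erase} it: recompute $w$ from its value at the start of the cycle, using only the real requests.
\end{enumerate}
The requests after the last cycle are handled by Steps 1--3 as well. Erasing a probe moves no server. The distribution of $\delta$ gives all $J$ scales the same share of the mean, so that
\begin{equation}\label{eq:delta}
\E[\delta]=J\kappa\qquad\text{and}\qquad\Pr[\delta\geq a]\leq2\kappa/a\quad\text{for all }a>0~.
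\end{equation}

We call a work function \emph{plain} if it arises from the one at the start of the cycle by applying a prefix of the real requests of the cycle. Plain work functions do not depend on the current $\delta$ and $i$. The next lemma explains the parameters $B$ and $Q$.

\begin{lemma}[Bounded complexity of a cycle]\label{lem:count}
Fix the input and the state of $\A_T$ at the start of a cycle.
\begin{enumerate}
\item[(a)] For $1\leq t\leq T$, the algorithm pays at most $Bt$ in the first $t$ blocks of the cycle, and hence makes at most $Bt$ moves. After the last cycle it pays at most $BT$.
\item[(b)] There is a set of at most $Q$ numbers that contains, for all $\delta$ and $i$, the margin of every move of the cycle with respect to the plain work function.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:count}. \qed
\end{proof}

\section{Expected Cost of the Algorithm}\label{sec:cost}

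Fix an input. The \emph{final run} of $\A_T$ consists of the real requests of all cycles, the kept probes, and the configurations that the algorithm actually occupied. At the start of each cycle, the work function of the final run equals that of the algorithm. In this section, margins and slack refer to the final run.

\begin{lemma}[Margins are small]\label{lem:margin}
The expected total margin of a cycle is at most $2\kappa\Delta BTQ$.
\end{lemma}
\begin{proof}
Condition on the state at the start of the cycle. There are three kinds of moves.
\begin{itemize}
\item A move that is not preceded by a probe in this cycle is a $\delta$--choice for the plain work function. Its margin is at most $\delta\Delta$ by Lemma~\ref{lem:probe}(a).
\item A move after a kept probe has margin $0$.
\item After an erased probe, the final run uses the plain work function. By Lemmas~\ref{lem:probe}(c) and~\ref{lem:basic}(b), the function used by the algorithm exceeds it by between $0$ and $\delta$ on all configurations containing the current request. So a $0$--choice for that function has margin at most $\delta$.
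\end{itemize}
Every positive margin is therefore at most $\delta\Delta$ and belongs to the set of Lemma~\ref{lem:count}(b). A value $\mu>0$ from this set occurs at most $BT$ times, and only if $\delta\geq\mu/\Delta$. By \eqref{eq:delta} it contributes at most $BT\cdot\mu\cdot2\kappa\Delta/\mu$ to the expectation. \qed
\end{proof}

\begin{lemma}[Clean cycles have slack]\label{lem:gain}
The expected total slack of a clean cycle is at least $J\kappa/(B+1)$.
\end{lemma}
\begin{proof}
Condition on the state at the start of the cycle and on $\delta$. By \eqref{eq:delta} it suffices to find one value of $i$ for which the slack is at least $\delta$. We compare the witness with the execution of the first block for $i=0$.

Suppose that this execution serves some request $r$ from a point $x$ that the witness occupies right after serving $r$. Let this be its $i^*$--th move; Lemma~\ref{lem:count}(a) gives $i^*\leq B$. The execution for $i=i^*$ is identical up to this request. It probes $x$ and later keeps the probe. Lemma~\ref{lem:probe}(b) yields slack at least $\delta$.

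Suppose now that there is no such move, and take $i=0$. Let $Z$ be the set of points occupied by the witness but not by the algorithm. At a request $r$ the witness can only gain the point $r$, which the algorithm covers too. The algorithm only gives up points that the witness does not occupy. Hence $Z$ can only shrink while the block is served.

If some point remains in $Z$ throughout the first segment, then it is not requested in this segment and a server of the witness rests on it. The other $k-1$ servers serve the segment, and by \eqref{eq:local} Lemma~\ref{lem:large}(a) applies. Otherwise $Z$ is empty throughout the second segment. There the algorithm coincides with the witness, and by \eqref{eq:local} Lemma~\ref{lem:large}(b) applies. In both cases the slack is at least $H-12k^2\Delta\geq\delta$. \qed
\end{proof}

The bound of Lemma~\ref{lem:gain} carries the factor $J$, whereas that of Lemma~\ref{lem:margin} does not. This makes the probes profitable.

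\begin{theorem}[Expected cost at a good scale]\label{thm:scale}
If at least $m/(2T)-1$ cycles of the input are clean for $(T,U(T))$, then the expected cost of $\A_T$ is at most
\[
\Bigl(k-\frac{\kappa}{4HT}\Bigr)\cdot\OPT+O(1)~,
\]
where the additive constant depends only on $k$, $\Delta$ and $T$.
\end{theorem}
\begin{proof}
We bound the terms in Lemma~\ref{lem:run}. The solution of Lemma~\ref{lem:witness} covers every kept probe if it makes its move for the request $r$ just before the probe. By Lemma~\ref{lem:basic}(c) and the choice of $U$,
\[
k\cdot w_n(X_n)~\leq~k\cdot\OPT+2k^2\Delta\,\theta+\frac{\kappa m}{T}+O(1)~.
\]
Next we give two lower bounds on the total slack. A thin block $\tau$ has $\opt(\tau)\geq2H$ and contains at most two virtual requests. Lemma~\ref{lem:large}(a) thus gives $\sum_js_j\geq4k^2\Delta\,\theta$. Lemma~\ref{lem:gain} gives $\E[\sum_js_j]\geq\frac{m}{2T}\cdot\frac{J\kappa}{B+1}-O(1)$. Averaging the two bounds and inserting the value of $J$, we obtain
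\[
\E\Bigl[\sum\nolimits_js_j\Bigr]~\geq~2k^2\Delta\,\theta+\frac{\kappa m}{T}\,(2\Delta BTQ+2)-O(1)~.
\]
Finally, Lemma~\ref{lem:margin} gives $\E[\sum_j\mu_j]\leq\frac{\kappa m}{T}\cdot2\Delta BTQ$.

So the final run has expected cost at most $k\cdot\OPT-\kappa m/T+O(1)$. The remaining requests cost at most $BT$, and \eqref{eq:m} completes the proof. \qed
\end{proof}

A good scale is not known in advance, so we use the following result of Blum and Burch~\cite{BB}. Given $I$ online algorithms on a state space of diameter $D$ and any $\gamma\in(0,1)$, there is a randomized online algorithm whose expected cost on each input is at most $1+\gamma$ times the least of their costs, plus $O(\gamma^{-1}D\log I)$.

\begin{theorem}[Randomization beats $k$]\label{thm:main}
For all $k\geq2$ and $\Delta\geq1$ there is an $\varepsilon>0$ such that the $k$--server problem has a $(k-\varepsilon)$--competitive randomized algorithm on every metric space of aspect ratio at most $\Delta$.
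\end{theorem}
\begin{proof}
Let $T_1=2$ and $T_{q+1}=2U(T_q)$. Let $2\varepsilon$ be the least value of $\kappa/(4HT)$ over $T\in\{T_1,\ldots,T_{4N}\}$; it depends only on $k$ and $\Delta$. By Lemma~\ref{lem:scale} and Theorem~\ref{thm:scale}, on every input one of $\A_{T_1},\ldots,\A_{T_{4N}}$ has expected cost at most $(k-2\varepsilon)\OPT+O(1)$.

Simulate all these algorithms. For each outcome of their coins, combine them as above with $D=k\Delta$ and $\gamma=\varepsilon/k$. The expectation of a minimum is at most the minimum of the expectations, and $(1+\gamma)(k-2\varepsilon)\leq k-\varepsilon$. \qed
\end{proof}

Finite spaces have finite aspect ratio. Together with the deterministic lower bound of~\cite{MMS}, this gives the separation announced in the introduction.

\begin{corollary}
For every $k\geq2$ and every finite metric space with more than $k$ points, the randomized competitive ratio of the $k$--server problem is strictly smaller than the deterministic one.
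\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown that for $k\geq 2$ the deterministic ratio $k$ can be improved by randomization on every metric space of bounded aspect ratio. The algorithm perturbs its work function by a tiny random amount and decides only later whether the perturbation counts. The analysis never needs to describe the inputs on which the work function algorithm is tight.

Our gap $\varepsilon$ is the reciprocal of a tower whose height depends on $k$ and $\Delta$. The bounded aspect ratio is used to limit the number of moves in a cycle and the width of the tree. The argument therefore does not cover spaces such as the real line. Removing the dependence on $\Delta$ for every $k$ is the natural next step.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:pot}}\label{app:pot}

The representation and the potential below are those of~\cite{CKZ}. We modify the update to allow a penalty, and we obtain part (c) by passing to a quotient space.

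Let $K$ be the fraction field of the ring of finite sums $\sum_ia_iz^{\alpha_i}$ with real coefficients and real exponents. Let $\nu$ be the valuation given by the lowest exponent, with $\nu(0)=\infty$. Then $\nu(ab)=\nu(a)+\nu(b)$ and $\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$. Put $R=\{a\in K\mid\nu(a)\geq0\}$.

Let $p\in\{k-1,k\}$. For a family $v=(v_x)_{x\in M}$ in $K^p$, write $v_Y$ for the matrix with columns $v_y$, $y\in Y$. We say that $v$ \emph{represents} a $p$--server work function $u$ if $\nu(\det v_Y)=u(Y)$ for all $p$--element sets $Y$. Each $v_Y$ is then a basis. By Cramer's rule, for $x\notin Y$,
\begin{equation}\label{eq:cramer}
v_x=\sum\nolimits_{y\in Y}c_yv_y\qquad\text{with}\qquad\nu(c_y)=u(Y-y+x)-u(Y)~.
\end{equation}
Regard vectors as linear forms, so that products of two vectors lie in the space $\Sym^2K^p$ of dimension $p'=p(p+1)/2$. A linear map $D$ of $K^p$ induces on this space a map of determinant $(\det D)^{p+1}$. Define
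\begin{align*}
\Lambda(v)&~=~\text{the $R$--span of }\{z^{-d(x,y)}v_xv_y\mid x,y\in M\}~,\\
\Phi(v)&~=~\min\{\nu(\det(\lambda_1,\ldots,\lambda_{p'}))\mid\lambda_1,\ldots,\lambda_{p'}\in\Lambda(v)\}~.
\end{align*}
By multilinearity, the minimum is attained on generators.

\paragraph{Size of the potential.}
If $v$ represents $u$, then for every $Y$,
\begin{equation}\label{eq:size}
(p+1)\,u(Y)-C~\leq~\Phi(v)~\leq~(p+1)\,u(Y)~.
\end{equation}
Indeed, the products $v_xv_y$ with $x,y\in Y$ lie in $\Lambda(v)$. They form a basis whose determinant has valuation $(p+1)u(Y)$, which gives the upper bound. By \eqref{eq:cramer}, the coordinates of every generator in this basis have valuation at least $-3\Delta$. Since $3\Delta p'\leq C$, the lower bound follows.

\paragraph{The update.}
Let $r\in M$ and $0\leq e<\infty$. Choose any linear functional $f$ with $f(v_r)=1$, and let $D\xi=\xi+(z^e-1)f(\xi)\,v_r$. Then $Dv_r=z^ev_r$ and $\det D=z^e$. For real numbers $\gamma_x$ put
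\begin{equation}\label{eq:update}
v'_x~=~Dv_x+\gamma_xz^{d(r,x)}v_r~.
\end{equation}
Since $Dv_y-v_y$ is a multiple of $v_r$, multilinearity gives
\[
\det v'_Y~=~z^e\det v_Y+\sum\nolimits_{y\in Y}\gamma_yz^{d(r,y)}\det(v_Y\text{ with $v_y$ replaced by $v_r$})~.
\]
The least valuation of a term on the right is $u[r,e](Y)$. The coefficient of this power of $z$ is a non--zero affine function of $\gamma$. So $v'$ represents $u[r,e]$ whenever $\gamma$ avoids finitely many hyperplanes. We call such a choice \emph{generic}.

\paragraph{Increase of the potential.}
Let $L$ be the $R$--span of $\{z^{-d(r,x)}v_x\mid x\in M\}$. We claim that
\begin{equation}\label{eq:increase}
z^{-e}v_r\in L\qquad\text{implies}\qquad\Phi(v')\geq\Phi(v)+e~.
\end{equation}
Put $\eta=z^{-e}v_r$ and $v''_x=D^{-1}v'_x=v_x+\gamma_xz^{d(r,x)}\eta$. A generator of $\Lambda(v'')$ has the form
\[
z^{-d(x,y)}v''_xv''_y~=~z^{-d(x,y)}v_xv_y+\eta\cdot l_{xy}~,
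\]
where
\[
l_{xy}~=~z^{-d(x,y)}\bigl(\gamma_xz^{d(r,x)}v_y+\gamma_yz^{d(r,y)}v_x+\gamma_x\gamma_yz^{d(r,x)+d(r,y)}\eta\bigr)~.
\]
By the triangle inequality and $\eta\in L$, all three terms of $l_{xy}$ lie in $L$. Moreover $v_rL\subseteq\Lambda(v)$, and therefore $\eta\, l_{xy}\in z^{-e}\Lambda(v)$.

Expand a determinant of $p'$ such generators multilinearly. The products $\eta\,l_{xy}$ lie in the $p$--dimensional space $v_rK^p$, so a non--zero term uses at most $p$ of them. Hence $\Phi(v'')\geq\Phi(v)-pe$. Since $\Phi(v')=\Phi(v'')+(p+1)e$, the claim follows.

\paragraph{Parts (a) and (b).}
Let $p=k$ and $X_0=\{x_1,\ldots,x_k\}$. The vectors $v_x=(\gamma_{i,x}z^{d(x_i,x)})_{i\leq k}$ represent $w_0$ if the reals $\gamma_{i,x}$ are algebraically independent, because distinct matchings contribute distinct monomials to a determinant.

Suppose that $v$ represents $w_{j-1}$. By the definition of $g_j$ we have $w_j=w_{j-1}[r_j,g_j]$. Apply \eqref{eq:update} with $r=r_j$, $e=g_j$ and generic $\gamma$ to obtain a representation of $w_j$.

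The hypothesis of \eqref{eq:increase} holds for this update. This is trivial for $e=0$. For $e>0$, take $Y$ attaining $g_j$. Then $r\notin Y$ and $w_{j-1}[r](Y)\geq w_{j-1}(Y)+e$. By \eqref{eq:cramer}, the coefficients of $v_r$ in the basis $v_Y$ satisfy $\nu(c_y)\geq e-d(r,y)$, so $z^{-e}v_r\in L$.

Let $\Phi_j$ be the potential of the representation of $w_j$. Then (a) follows from \eqref{eq:increase}, and (b) follows from \eqref{eq:size}.

\paragraph{Part (c).}
Let $v$ represent $w_a$, and let $\zeta=\sum_{y\in M}\beta_yv_y$ with generic reals $\beta_y$. Choose a linear map $P\colon K^k\to K^{k-1}$ with kernel $K\zeta$, normalized so that $\det(P\xi_1,\ldots,P\xi_{k-1})=\det(\xi_1,\ldots,\xi_{k-1},\zeta)$. Then $Pv$ represents
\[
u_a(Y)~=~\min\nolimits_{y\notin Y}\,w_a(Y\cup\{y\})~.
\]
This is a work function for $k-1$ servers. To see this, let $Y'=Y-x+x'$ and let $y$ attain $u_a(Y)$. If $y\neq x'$, then $u_a(Y')\leq w_a(Y'\cup\{y\})\leq u_a(Y)+d(x,x')$. If $y=x'$, then $Y'\cup\{x\}=Y\cup\{y\}$ and $u_a(Y')\leq u_a(Y)$.

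Now carry out the updates $j=a+1,\ldots,b$ afresh, with $r=r_j$ and $e=g_j$ as before. In each of them take $f=\bar f\circ P$, where $\bar f(Pv_r)=1$; this is possible because $Pv_r$ belongs to a basis. Then $Pv$ also evolves by \eqref{eq:update}, with the same $e$ and $\gamma$. Choose $\gamma$ generic for both families. After step $j$, the family $v$ represents $w_j$ and $Pv$ represents $u_j=u_{j-1}[r_j,g_j]$.

As shown above, the hypothesis of \eqref{eq:increase} holds for $v$ in every step. Applying $P$ shows that it holds for $Pv$ as well. So $\Phi(Pv)$ grows by at least $g_j$ in step $j$. If the given solution with $k-1$ servers leads from $Y$ to $Y'$, then \eqref{eq:size} with $p=k-1$ and Lemma~\ref{lem:basic}(c) yield
\[
\sum\nolimits_{a<j\leq b}g_j~\leq~k\,\bigl(u_b(Y')-u_a(Y)\bigr)+C~\leq~kc+C~.
\]
\qed

\section{Omitted Calculations}

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

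Consider at most $2t$ consecutive segments, the last possibly incomplete, together with at most two virtual requests. Between any two prescribed configurations they can be covered at cost at most
\begin{equation}\label{eq:growth}
2t\,(H+\Delta+k\Delta)+2k\Delta+4\Delta~\leq~4tH~.
\end{equation}

\paragraph{Part (a).}
Consider the run as the algorithm performs it, before Step~4 of the current cycle. Let $c$ be its cost on the requests in question. Let $W$ be the increase of $w_j(X_j)$ over these requests. By Lemma~\ref{lem:basic}(c) and \eqref{eq:growth} we have $W\leq4tH$.

By Lemma~\ref{lem:probe}(a), the margin of every move is at most half its length. Summing \eqref{eq:step} and using Theorem~\ref{thm:pot}(a,b) gives
\[
c+W~\leq~(k+1)W+C+c/2~.
\]
Hence $c\leq8ktH+2C\leq Bt$. Every move costs at least $1$.

\paragraph{Part (b).}
Let $w$ be the work function at the start of the cycle. Let $S$ consist of the points occupied by the algorithm at that time and the points requested in the cycle. Then $|S|\leq k+4TH\leq5TH$, and the algorithm stays inside $S$.

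Let $w'$ be a plain work function and let $Y\subseteq S$. Unfolding the recurrence shows that $w'(Y)$ equals $w(Y_0)$, for some $Y_0\subseteq S$, plus a sum of distances between points of $S$. By Lemma~\ref{lem:basic}(c) and \eqref{eq:growth}, this sum is at most $4TH$. It therefore has at most $4TH$ non--zero terms. Consequently the expressions $w'(Y)+d(x,r)$ with $Y\subseteq S$ and $x,r\in S$ take at most
\[
|S|^{\,k+2(4TH+1)}~\leq~(5TH)^{9TH}
\]
values over the whole cycle. A margin with respect to a plain work function is the difference of two such values, so there are at most $Q$ of them. \qed

\end{document}
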